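# Elliptic chaotic maps of cn and sn types at arbitrary modulus: conjugacy, invariant measure and entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one- and many-parameter elliptic maps of Jafarizadeh and Behnia for every modulus $0\le k<1$. Every such map has, apart from an explicit threshold, either an endpoint attracting almost every orbit or a mixing absolutely continuous invariant measure. In the second case it is topologically conjugate to a tent map. For the one-parameter maps with $k>0$ and $\alpha\ne1$, the conjugacy with the trigonometric map is singular, and the reported equality of the Kolmogorov–Sinai entropies fails. We compute the first corrections to the invariant density and to the entropy. They are of order $k^4$, and the entropy correction is strictly positive for every degree $N$ and every chaotic $\alpha\neq1$. As $k\to1$ the entropy tends to $\ln N$, and we find the exact rate.

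**PACS numbers:** 05.45.-a, 05.45.Ac

## 1 Introduction

Chaotic maps with a computable invariant measure are among the few systems whose entropy can be followed as a function of the parameters. The trigonometric maps of [2,3] are of this kind. Their exactness and critical exponents were later studied by Okubo and Umeno [6], and they fall under the theory of Blaschke products [7,8].

Jafarizadeh and Behnia [1] replaced the trigonometric functions by Jacobian elliptic ones. Truncating a differential equation at order $k^2$, they concluded that for small $k$ the two kinds of maps are conjugate and have the same Kolmogorov–Sinai (KS) entropy. Their small-$k$ measure was used again in [4]. To our knowledge, the only case solved for $k>0$ is $\alpha=1$, which gives the Lattès maps studied by Umeno [5].

Here we remove the restriction on $k$ and determine how the entropy depends on it. The conjugacy holds for all $k<1$, but it is singular, so it need not carry one natural measure to the other. The entropies do differ. Our tools are the standard theory of expanding maps and the linear response formula. The main new points are the singularity theorem, the explicit $k^4$ terms with their sign, and the law at $k\to1$.

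Section 2 recalls the maps and writes them as circle maps. Section 3 treats conjugacy, section 4 the invariant measure and section 5 the entropy. A conclusion follows, and three appendices contain the longer proofs.

## 2 One- and many-parameter elliptic maps and their circle form

Let $k'=\sqrt{1-k^2}$, let $K,K'$ be the complete elliptic integrals, and let $q=e^{-\pi K'/K}$. We use classical identities for elliptic functions from [13]. For $\alpha>0$ put $M_\alpha(x)=\alpha^2x/(1+(\alpha^2-1)x)$. The maps of [1] are

$$\Phi_N^{(1)}(x,\alpha)=M_\alpha\big(\mathrm{cn}^2(N\,\mathrm{cn}^{-1}\sqrt x)\big),\qquad \Phi_N^{(2)}(x,\alpha)=M_\alpha\big(\mathrm{sn}^2(N\,\mathrm{sn}^{-1}\sqrt x)\big).\tag{2.1}$$

Each has $N$ laps, and each lap covers $[0,1]$. The two types are related by

$$1-\Phi_N^{(1)}(1-x,\alpha)=\Phi_N^{(2)}(x,1/\alpha).\tag{2.2}$$

From $\mathrm{sn}^2u\sim u^2$ and $1-\mathrm{sn}^2(K-u)\sim k'^2u^2$ we obtain the image of each endpoint and the absolute value of the derivative there:

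| Map | at $x=0$ | at $x=1$ |
|---|---|---|
| either type, $N$ odd | $0\mapsto0$, $\ N^2\alpha^2$ | $1\mapsto1$, $\ N^2/\alpha^2$ |
| sn type, $N$ even | $0\mapsto0$, $\ N^2\alpha^2$ | $1\mapsto0$, $\ N^2\alpha^2/k'^2$ |
| cn type, $N$ even | $0\mapsto1$, $\ N^2/(\alpha k')^2$ | $1\mapsto1$, $\ N^2/\alpha^2$ |

A many-parameter map $\Phi$ is any composition of maps (2.1), each with its own type and its own $N_i,\alpha_i,k_i$. We assume $D=\prod N_i\ge2$. If all $N_i$ are odd, both endpoints are fixed and their multipliers have product $D^4$. Otherwise one endpoint is fixed and the other is mapped to it. Let $\kappa(\Phi)$ be the smallest multiplier of a fixed endpoint. It is a product of entries of the table.

By (2.2), for one-parameter questions it suffices to study $\Phi_N^{(2)}$ with $N\ge2$. Put $x=\mathrm{sn}^2(K\phi/\pi)$, with $\phi$ modulo $2\pi$, and define a circle diffeomorphism $H$ by

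$$\tan\frac{H(\phi)}2=\sqrt{k'}\,\mathrm{sc}\frac{K\phi}{\pi}=\tan\frac\phi2\prod_{n\ge1}\frac{1-2q^{2n}\cos\phi+q^{4n}}{1+2q^{2n}\cos\phi+q^{4n}}.\tag{2.3}$$

The map $M_\alpha$ multiplies $\mathrm{sc}$ by $\alpha$. It therefore acts on $\zeta=e^{iH(\phi)}$ as

$$m(\zeta)=\frac{\zeta+b}{1+b\zeta},\qquad b=\frac{1-\alpha}{1+\alpha}.$$

Writing $m$ also for its action on angles, we see that $\Phi_N^{(2)}$ lifts to

$$f(\phi)=g(N\phi),\qquad g=H^{-1}\circ m\circ H.\tag{2.4}$$

This family is analytic in $\alpha$ and $q^2$, including at $q=0$. There it reduces to the trigonometric map $f_0$, which is the Blaschke product $B(z)=m(z^N)$ on $z=e^{i\phi}$.

## 3 Topological conjugacy with the trigonometric maps for all $k$

We use two standard facts about analytic coverings of the circle of degree $D\ge2$.

**(F1)** A compact forward invariant set whose periodic points are all hyperbolic repelling is uniformly expanding. Unless it is the whole circle, it has Lebesgue measure zero ([10]; [11], chapter III).

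**(F2)** An expanding covering is conjugate to $\theta\mapsto D\theta$ by a unique orientation preserving homeomorphism taking a given fixed point to $0$. It has a unique absolutely continuous invariant probability measure, which is exponentially mixing for Hölder observables. The density is positive and analytic, depends analytically on parameters, and is the uniform limit of $\mathcal L^n1$, where $\mathcal L$ is the Frobenius–Perron operator. The KS-entropy equals the Lyapunov exponent [8,11,12].

**Theorem 1.** *Let $\Phi$ be any many-parameter map, with arbitrary moduli $k_i\in[0,1)$. Every periodic orbit in $(0,1)$ is hyperbolic repelling.*

*(a) If $\kappa(\Phi)<1$, one endpoint attracts Lebesgue almost every point.*

*(b) If $\kappa(\Phi)>1$, then $\Phi$ is topologically conjugate to the tent map with $D$ laps that fixes $0$. It has a unique absolutely continuous invariant probability measure. This measure is exponentially mixing and has the form $\varrho(x)\,dx/\sqrt{x(1-x)}$, with $\varrho$ positive and analytic on $[0,1]$.*

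*Proof.* We use the slit plane argument familiar from the Epstein class [11]. The function $\mathrm{sn}^2u$ maps the rectangle $0<\mathrm{Re}\,u<K$, $|\mathrm{Im}\,u|<K'$ conformally onto
$$\Omega=\mathbb C\setminus\big((-\infty,0]\cup[1,\infty)\big).$$
The inverse branches of $\mathrm{sn}^2u\mapsto\mathrm{sn}^2Nu$ are $u\mapsto(jK+u)/N$ or $u\mapsto(jK+K-u)/N$, with $0\le j<N$. They map the rectangle into itself. Both $M_\alpha$ and $1-x$ are automorphisms of $\Omega$.

Hence every inverse branch of $\Phi^n$ is a holomorphic self-map of $\Omega$ that is not onto. By the Schwarz lemma its fixed points in $\Omega$ are attracting. This proves the first assertion.

Now put $x=\sin^2(\theta/2)$. Each factor of $\Phi$ lifts to an analytic covering of the $\theta$-circle commuting with $\theta\mapsto-\theta$. The lift of $\Phi$ has the same multipliers up to sign at interior periodic points, and their square roots at fixed endpoints.

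If $\kappa<1$, the other endpoint is repelling or not periodic. Applying (F1) to the complement of the basin gives (a).

If $\kappa>1$, then (F1) shows that the lift is expanding. Apply (F2) at the lift of a fixed endpoint. By uniqueness, the conjugacy and the density respect the reflection, so they descend to $[0,1]$. This gives (b). ∎

Thus no period doubling occurs at any modulus, and all chaotic maps with the same $D$ are conjugate. For $\Phi_N^{(2)}$ the chaotic range does not depend on $k$:

$$1/N<\alpha<N\quad(N\text{ odd}),\qquad\qquad \alpha>1/N\quad(N\text{ even}).\tag{3.1}$$

For compositions it can depend on the moduli. For example, $\Phi_2^{(1)}(\cdot,\alpha_1)\circ\Phi_2^{(2)}(\cdot,\alpha_2)$ has $\kappa>1$ exactly when $\alpha_1k_1'k_2'<4\alpha_2$.

From now on we consider $\Phi_N^{(2)}$ with $\alpha$ in the range (3.1). In [1] the measure and the entropy are transported by a differentiable change of variable. The next theorem, proved in Appendix A, shows that the conjugacy is never of that kind unless $k=0$ or $\alpha=1$.

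**Theorem 2.** *If $0<k<1$ and $\alpha\ne1$, the increasing conjugacy between the elliptic map and the trigonometric map with the same $N,\alpha$ is singular. It sends a set of full Lebesgue measure to a null set.*

At $\alpha=1$ both maps are $\phi\mapsto N\phi$, and the conjugacy is analytic.

## 4 Invariant measure

Let $\rho(\phi)$ be the invariant density of $f$, normalized by $\langle\rho\rangle=1$, where the brackets denote the average over $\phi$. On the interval the invariant measure is

$$d\mu_k=\frac{\rho(\phi(x))\,dx}{2K\sqrt{x(1-x)(1-k^2x)}}.\tag{4.1}$$

The map $B$ has a unique fixed point $r$ in the unit disc. It is real and attracts the whole disc. At $k=0$ the invariant density is $\mathcal P_r$ [7,8], where $\mathcal P_y=(1-y^2)/|e^{i\phi}-y|^2$ is the Poisson kernel.

Assume $\alpha\neq1$, so that $r\ne0$, and put

$$s=r^N,\qquad \Lambda(z)=\frac{Nz^{N-1}(1-z^2)}{1-z^{2N}},\qquad\lambda=\Lambda(r),\qquad b_n=B^n(b),\qquad\Lambda_n=\prod_{j=0}^{n-1}\Lambda(b_j).$$

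Then $b=(r-s)/(1-rs)$, $\lambda=B'(r)$ and $|\lambda|<1$. Hence $\Lambda_n$ decays exponentially.

By (2.3), $H=\mathrm{id}+\epsilon Y+O(\epsilon^2)$ with $\epsilon=2q^2$ and $Y=-\sin2\phi$. Therefore

$$f=(\mathrm{id}+\epsilon X+O(\epsilon^2))\circ f_0,\qquad X\circ m=m'Y-Y\circ m.$$

The linear response formula [12] gives $\rho=\mathcal P_r+\epsilon\rho_1+O(\epsilon^2)$, where

$$\rho_1=-\sum_{n\ge0}\mathcal L^n(X\mathcal P_r)'\tag{4.2}$$

and $\mathcal L$ is the operator of $f_0$.

To evaluate this sum, let $\Theta$ be holomorphic near the closed disc, with real Taylor coefficients. Write $\hat\Theta(y)=\frac12(1-y^2)\Theta'(y)$ for real $y$. Then

$$\widehat{\Theta\circ m}=\hat\Theta\circ m,\qquad\widehat{\Theta\circ B}=\Lambda\cdot\hat\Theta\circ B .$$

On the circle $izY=\frac12(z^{-1}-z^3)$, so Poisson's formula gives

$$\big\langle(\mathrm{Re}\,\Theta)'\,Y\,\mathcal P_y\big\rangle=(y^{-1}+y)\hat\Theta(y)-(y^{-1}-y)\hat\Theta(0).\tag{4.3}$$

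The map $m$ carries $\mathcal P_s$ to $\mathcal P_r$, and $m(s)=r$, $m(0)=b$. Applying (4.3) to $\Theta\circ m$ and to $\Theta$, we find

$$\big\langle(\mathrm{Re}\,\Theta)'X\mathcal P_r\big\rangle=(s+s^{-1}-r-r^{-1})\hat\Theta(r)-(s^{-1}-s)\hat\Theta(b)+(r^{-1}-r)\hat\Theta(0).$$

Now replace $\Theta$ by $\Theta\circ B^n$ and sum over $n\ge0$, using $\Lambda(0)=0$. By (4.2) the sum is $\langle\rho_1\mathrm{Re}\,\Theta\rangle$, and these numbers determine the even function $\rho_1$. The function $\mathcal D_y=\frac12(1-y^2)\partial_y\mathcal P_y$ satisfies $\langle\mathcal D_y\mathrm{Re}\,\Theta\rangle=\hat\Theta(y)$. We have therefore proved the following.

**Theorem 3.** *The density $\rho$ is analytic in $q^2$, and $\rho=\mathcal P_r+2q^2\rho_1+O(q^4)$, where*

$$\rho_1=\frac{s+s^{-1}-r-r^{-1}}{1-\lambda}\,\mathcal D_r+(r^{-1}-r)\,\mathcal D_0-(s^{-1}-s)\sum_{n\ge0}\Lambda_n\mathcal D_{b_n}.\tag{4.4}$$

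Since $q^2=k^4/256+O(k^6)$, the whole effect of order $k^2$ is the change of variable in (4.1).

## 5 KS-entropy and Lyapunov exponent

By (F2), the KS-entropy and the Lyapunov exponent both equal $h(k,\alpha)=\langle\rho\ln f'\rangle$. At $k=0$ this is the known value [2],

$$h(0,\alpha)=\ln\frac{N(1-r^2)}{1-r^{2N}}.$$

**Small $k$.** The coefficient of $\epsilon$ in $h$ is $c=\langle X'\mathcal P_r\rangle+\langle\rho_1\ln f_0'\rangle$.

For the first term, use $X'\circ m=Y'+Y(\ln m')'-Y'\circ m$ and $\langle Y'\mathcal P_y\rangle=-2y^2$. Since $\ln m'=\mathrm{const}-2\,\mathrm{Re}\ln(1+bz)$, equation (4.3) gives $\langle Y(\ln m')'\mathcal P_s\rangle=(b-s)(r-s)$. The first term is thus $(r-s)(2r+s+b)$.

For the second term, $\ln f_0'=\mathrm{const}-\mathrm{Re}(\Theta_0\circ B)$ with $\Theta_0=-2\ln(1-bz)$. Put

$$E(z)=\hat\Theta_0(z)=\frac{b(1-z^2)}{1-bz},$$

so that $E(r)=r-s$. Then (4.4) yields

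$$c=(r-s)(2r+s+b)-(s+s^{-1}-r-r^{-1})\frac{\lambda(r-s)}{1-\lambda}+(s^{-1}-s)\sum_{n\ge1}\Lambda_nE(b_n).\tag{5.1}$$

These terms partly cancel. Appendix B proves that their sum is always positive.

**$\alpha$ near 1.** Put $\tau=\ln\alpha$. The map $g$ is the time-$\tau$ flow of the vector field $v=(\pi/K)\,\mathrm{sn}\,\mathrm{cd}$, evaluated at $K\phi/\pi$. For $k>0$, the Fourier series of Jacobi's zeta function gives

$$v'=\sum_{n\ \mathrm{odd}}\beta_n\cos n\phi,\qquad\beta_n=\frac{4\pi^2}{k^2K^2}\frac{nq^n}{1-q^{2n}},\qquad\sum_n\beta_n=v'(0)=1.$$

Set $\beta_n=0$ for even $n$. At $k=0$ only $\beta_1=1$ remains.

We have $\ln g'=\tau v'+\frac12\tau^2vv''+O(\tau^3)$. By linear response, the conjugate map $\phi\mapsto Ng(\phi)$ has invariant density $1-\tau\sum_{j\ge1}\mathcal L_0^jv'+O(\tau^2)$, where $\mathcal L_0$ is the operator of $\phi\mapsto N\phi$. Averaging $\ln g'$ against this density gives

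$$h=\ln N-\frac{\tau^2}{4}\Sigma_N(k)+O(\tau^3),\qquad\Sigma_N(k)=\sum_{N\nmid n}\Big(\sum_{j\ge0}\beta_{nN^j}\Big)^2.\tag{5.2}$$

This is an asymptotic variance formula of the type used in [14]. The inner sums are nonnegative and add up to $1$. For $k>0$ those with $n=1$ and $n=2N+1$ are both positive. Hence $\Sigma_N(k)<1=\Sigma_N(0)$.

**$k$ near 1.** For $w>0$ define

$$\psi_\alpha(w)=\mathrm{arsinh}(\alpha\sinh w),\qquad F_\alpha=N\psi_\alpha,\qquad G_\alpha=\prod_{n\ge0}\psi_\alpha'\circ F_\alpha^n,$$

and let $I(G)=\int_0^\infty(G-1-\ln G)\,dw$. Put

$$A=\begin{cases}\frac{N-1}N\big[I(G_\alpha)+I(G_{1/\alpha})\big],&N\text{ odd},\\[4pt] \frac{N-2}NI(G_\alpha)+I\big(\psi_{1/\alpha}'\cdot G_\alpha\circ F_{1/\alpha}\big),&N\text{ even}.\end{cases}\tag{5.3}$$

Appendix C shows that $K(\ln N-h)\to A$. We collect the three results.

**Theorem 4.** *Let $N\ge2$.*

*(a) For every $\alpha\ne1$ in (3.1), as $k\to0$,*
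$$h(k,\alpha)=h(0,\alpha)+\frac{c}{128}\,k^4+O(k^6),\qquad c>0,$$
*with $c$ given by (5.1).*

*(b) For every $\alpha\ne1$ in (3.1), as $k\to1$,*
$$h(k,\alpha)=\ln N-\frac{A+o(1)}{K},\qquad 0<A<\infty,$$
*with $A$ given by (5.3).*

*(c) For every $k\in(0,1)$, the expansion (5.2) holds, and $h(k,\alpha)>h(0,\alpha)$ for all $\alpha\ne1$ close enough to $1$.*

Fix $\alpha\neq1$. The entropy is analytic in $k$, and it exceeds $h(0,\alpha)$ both for small $k>0$ and for $k$ near $1$. So the equality stated in [1] holds for at most finitely many $k$. Varying the modulus alone produces every entropy in $[h(0,\alpha),\ln N)$.

The effect is small at moderate moduli, since $q^2=e^{-2\pi}$ at $k^2=1/2$. This is consistent with its absence from the simulations reported in [1].

## 6 Conclusion

The classification of the elliptic maps into stable and chaotic ones holds at all moduli and for all compositions, with explicit thresholds. In the one-parameter families the modulus leaves the topological dynamics of the chaotic range unchanged, but it changes the measure class and the entropy.

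We have not proved that $h(k,\alpha)>h(0,\alpha)$ for all $k>0$ and $\alpha\ne1$ simultaneously, although Theorem 4 suggests it. Theorems 2–4 concern one-parameter maps only, and we have not studied the statistics exactly at the threshold $\kappa=1$.

## Appendix A: Singularity of the conjugacy

Let $\chi$ be the lifted conjugacy, so that $\chi\circ f=f_0\circ\chi$. The measures $\chi_*\mu_k$ and $\mu_0$ are ergodic for $f_0$. They are therefore mutually singular, which is the claim, or equal. Suppose they are equal. As in [8], $\chi$ is then an analytic diffeomorphism, because both densities are positive and analytic.

We obtain a contradiction by analytic continuation. For related rigidity results on Blaschke products and Julia sets, see [8,9].

Put $Z=e^{i\chi}$. A conjugacy preserves fibres, so $Z(\phi+2\pi/N)=e^{2\pi i/N}Z(\phi)$. Hence $Z(\phi)^N=Z_1(N\phi)$ for a $2\pi$-periodic function $Z_1$. Regarded as functions of $\zeta$, they satisfy

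$$Z=m\circ Z_1\circ m^{-1}.\tag{A.1}$$

Let $\eta=\pi K'/K$ and $\sigma=(1-\sqrt{k'})/(1+\sqrt{k'})$. The function $\zeta(\phi)$ maps the strip $0<\mathrm{Im}\,\phi<\eta$, modulo $2\pi$, conformally onto $\mathbb D\setminus[-\sigma,\sigma]$, where $\mathbb D$ is the unit disc. The lines $\mathrm{Re}\,\phi\in\pi\mathbb Z$ go to the real diameter. The slit is the image of $\mathrm{Im}\,\phi=\eta$, and $\zeta(2i\eta-\phi)=\zeta(\phi)$.

**Step 1: $Z$ extends to both half-discs, with $|Z|<1$.** Take a periodic point of $f$ in $(0,\pi)$, of period $n$, and the inverse branch $\ell$ of $f^n$ fixing it. As in Theorem 1, $\ell$ maps the rectangle $0<\mathrm{Re}\,\phi<\pi$, $|\mathrm{Im}\,\phi|<\eta$ into itself. It preserves the upper half, and its iterates converge to the periodic point.

The formula $Z=B^{nj}\circ Z\circ\ell^j$, with $j$ large, gives the extension to one half-disc. Reflection gives the other.

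**Step 2: $Z$ extends to the whole strip.** For $N\ge3$, translation by $2\pi/N$ moves the lines $\mathrm{Re}\,\phi\in\pi\mathbb Z$ off themselves, and the claim follows.

For $N=2$ we have $Z(-\zeta)=-Z(\zeta)$. Let $\sigma_*\in[\sigma,1)$ be the least number such that $Z$ is holomorphic in $\mathbb D\setminus[-\sigma_*,\sigma_*]$. Then $Z_1(\phi)=Z(\phi/2)^2$ is holomorphic off $[-\sigma,\sigma_*]$. By (A.1), $Z$ is holomorphic off $[m(-\sigma),m(\sigma_*)]$.

Since $Z$ is odd, its singularities then satisfy $|\zeta|\le\min\{-m(-\sigma),m(\sigma_*)\}$. This bound is less than $\sigma_*$ for either sign of $b\neq0$. Hence $\sigma_*=\sigma$.

**Step 3: the contradiction.** By Step 2, $Z_1$ is holomorphic for $0<\mathrm{Im}\,\phi<N\eta$. By (A.1), it is also holomorphic in $\zeta$ off $m^{-1}([-\sigma,\sigma])$. Since $b\ne0$, it takes equal values on the two banks of a piece of the slit $[-\sigma,\sigma]$. The identity theorem gives

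$$Z_1(2i\eta-\phi)=Z_1(\phi),\qquad0\le\mathrm{Im}\,\phi\le2\eta.$$

So $Z_1$, and hence $Z$, is a holomorphic self-map of the whole $\zeta$-disc. But on the line $\mathrm{Im}\,\phi=2\eta/N\le\eta$ the same identity gives $|Z(\phi)|^N=|Z_1(N\phi)|=1$, while $\zeta(\phi)\in\mathbb D$. This is a contradiction. ∎

## Appendix B: Positivity of the coefficient (5.1)

Let $U(z)=\sum_{n\ge0}E(B^nz)\prod_{j<n}\Lambda(B^jz)$. Then

$$U=E+\Lambda\cdot U\circ B,\qquad U(r)=\frac{r-s}{1-\lambda},$$

and the series in (5.1) equals $\Lambda(b)U(b_1)$.

We use the following comparison, which is proved by iteration. Suppose a bounded function satisfies $V=\varphi+P\cdot V\circ B$ on an invariant interval, with $P\geq0$ and $\sup P<1$. If $\varphi\ge v_0(1-P)$ for a constant $v_0$, then $V\ge v_0$.

For odd $N$, $c$ is unchanged under $(r,s,b)\to(-r,-s,-b)$. So $r<0$ needs separate treatment only for even $N$.

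### B.1 Notation for $r>0$

Here $0<b<r$, and $B$ maps $[b,r]$ into itself. For $z=e^{-\xi}$ put $C(z)=\cosh\xi$ and $S(z)=\sinh\xi$. Define

$$P(z)=\frac{\Lambda(z)S(z)}{S(B(z))}=N\left[\frac{2b}{1-b^2}\,\frac{\sinh^2\xi}{\cosh N\xi-1}+\alpha\,\frac{\sinh^2\xi}{\sinh^2N\xi}\right].\tag{B.1}$$

Up to positive constants, the two fractions in $\xi$ are

$$(C+1)\prod_{j=1}^{N-1}\Big(C-\cos\frac{2\pi j}N\Big)^{-1}\qquad\text{and}\qquad\prod_{j=1}^{N-1}\Big(C-\cos\frac{\pi j}N\Big)^{-2}.$$

Each is a product of positive, nonincreasing, convex functions of $C\ge1$. So $P$ is nonincreasing and convex in $C$, with $P(r)=\lambda$.

Put $t(z)=(C(z)-C(r))/S(r)^2$ and $T=t(b)$. From $b=(r-s)/(1-rs)$ we get

$$\frac1T=C(s)-C(r)=\frac{S(r)S(s)}{S(b)}=\frac{(r-s)(1-rs)}{2rs}.\tag{B.2}$$

### B.2 The case $r>0$, $N\ge3$

Let $V$ and $\varphi$ be $SU$ and $SE$ divided by $(r-s)S(r)$. Then $V=\varphi+P\cdot V\circ B$, $\varphi(r)=1$ and $V(r)=1/(1-\lambda)$. By (B.2),

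$$c=2(r-s)(\gamma-\Delta),\qquad\gamma=\frac{2r+s+b}2,\qquad\Delta=\frac{\lambda V(r)-P(b)V(b_1)}T.$$

Since $b+s=r(1+bs)$, we have $\gamma>3r/2$. We must show $\Delta<\gamma$. In the rest of B.2, $C$ and $\xi$ without arguments refer to $z=r$.

*Bound on $P$.* Convexity gives

$$1-P\le(1-\lambda)(1+at),\qquad a=-\frac1{1-\lambda}\frac{dP}{dt}\Big|_{z=r}.$$

Let $u(\xi)=\sinh N\xi/\sinh\xi=\sum_j\cosh j\xi$, where $j=N-1,N-3,\dots,1-N$. Then $\lambda=N/u$. Logarithmic differentiation of $P=\Lambda S/(S\circ B)$ gives

$$a=\lambda\left[\frac{u'\sinh\xi}{u-N}-C\right]=\lambda\left[\frac{\lambda}{(1-\lambda)T}-2C\right].\tag{B.3}$$

We claim that

$$\lambda\le a\le\frac{3C}{4C^2-1}.\tag{B.4}$$

The upper bound is at most $1$, and it equals $\frac32r(1+r^2)/(1+r^2+r^4)<\gamma$.

The quotient $u'/(u-N)$ is a weighted mean of the increasing sequence $j\coth(j\xi/2)$, $1\le j\le N-1$. Taking $j=1$ gives $a\ge\lambda$.

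For the upper bound take $j=N-1$ and compare it with $j=2$. By its partial fraction expansion, $y\coth y$ has derivative at most $1/3$ with respect to $y^2$. Together with $\tanh\xi\le\xi$, this gives

$$a\le\lambda C\,(1+J\xi^2/6),\qquad J=(N-1)^2-4.$$

It remains to show that $\sinh(N\xi)/N\ge(1+J\xi^2/6)\sinh(3\xi)/3$. Comparing Taylor coefficients, it suffices that

$$(N^2/9)^n\ge1+Jn(2n+1)/27\qquad(n\ge0).$$

- For $N=3$ this is an equality.
- For $N=4$ it holds directly for $n\le3$. After that, the right side grows at each step by a factor of at most $12/7<16/9$.
- For $N\ge5$, put $\delta=N^2/9-1$. Then $\delta\ge J/9$ and $\delta\ge4/3$, so $(1+\delta)^n\ge1+n\delta+\binom n2\delta^2\ge1+\delta\,n(2n+1)/3$.

This proves (B.4).

*Bound on $\varphi$.* Put $p=C+(b-s)/2>0$. We have $\varphi(b)=(b+s)/((r-s)(1-rs))=1+pT$. So $\varphi-1-pt$ vanishes at $b$ and at $r$. Clearing denominators gives

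$$S(r)^2(\varphi-1-pt)=\frac{(z-b)(z-r)\,\Pi(z)}{4rz(1-bz)},$$

$$\Pi(z)=(1-br)\big(z^2+(b+r)z\big)+2rbp\,z-(3-rs).$$

The polynomial $\Pi$ is increasing for $z>0$, and $\Pi(r)=-(1-r^2)(3-rb)<0$. Hence $\varphi\ge1+pt$ on $[b,r]$.

*Comparison.* The two bounds give $V\ge\vartheta/(1-\lambda)$, with $\vartheta=\min\{1,(1+pT)/(1+aT)\}$. By (B.3),

$$\frac{P(b)}{1-\lambda}\ge\frac\lambda{1-\lambda}-aT=\lambda(1+2CT).$$

Therefore

$$\Delta\le a+\frac{1-\vartheta}T\,\lambda(1+2CT).$$

If $p\ge a$, then $\vartheta=1$ and $\Delta\le a<\gamma$.

If $p<a$, then $\lambda\le a\le1$ gives

$$\Delta\le a+(a-p)\frac{\lambda(1+2CT)}{1+aT}\le1+2C(1-p).$$

Since $N\ge3$, we have $s\le r^3$ and $b\ge1/(2C)$. Also $(C-\frac12)r^3\le r^2/2$ and $(1-r)^2/2=r(C-1)$. Thus

$$\begin{aligned}\gamma-1-2C(1-p)&=r-1+2C(C-1)+(C+\tfrac12)b-(C-\tfrac12)s\\&\ge\frac1{4C}+(2C-r)(C-1)>0.\end{aligned}$$

So $c>0$ in both cases.

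### B.3 The case $r>0$, $N=2$

Put $Q=S\cdot(U+m^{-1})$. Since $E(z)=z-m^{-1}(z)$, equations (5.1) and (B.2) give

$$c=r^2-s^2+\frac{2\,(Q(b)-Q(r))}{T\,S(r)},\qquad Q=\varphi_0+P\cdot Q\circ B,$$

where $\varphi_0=S\cdot(z-z^2\Lambda)$.

Let $y=\tanh\xi$, with value $y_r$ at $z=r$. Then $\varphi_0=y^2/(1+y)$. Here $\alpha y_r^2=1-\lambda$, so (B.1) gives $1-P=\alpha(y^2+y_r^2)/2$. In particular $Q(r)=1/(\alpha(1+y_r))$.

The inequality $\varphi_0\ge Q(r)(1-P)$ is equivalent to

$$(y-y_r)\big[y+y_r-y(y-y_r)\big]\ge0,$$

which holds for $y_r\le y<1$. Hence $Q(b)\ge Q(r)$ and $c\ge r^2-s^2>0$.

### B.4 The case $r<0$, $N$ even

Replace $r,b,\lambda$ by their absolute values and $U(z)$ by $-U(-z)$. Let $E$ be given by the same formula as before, with the new $b$. Put $\iota(z)=(b-z)/(1-bz)$ and $\tilde B(z)=\iota(z^N)$. Then

$$b=\frac{r+s}{1+rs},\qquad U=E-\Lambda\cdot U\circ\tilde B,\qquad U(r)=\frac{r+s}{1+\lambda},$$

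$$c=(r+s)(2r-s+b)-(s+s^{-1}+r+r^{-1})\lambda U(r)+(s^{-1}-s)\Lambda(b)U(\tilde Bb).$$

The map $\tilde B$ sends $[0,r]$ to $[r,b]$, and $[r,b]$ into $[0,r]$. The function $E(z)=z+\iota(z)$ is concave and $\iota$-invariant on $[0,b]$, and equals $b$ at both ends.

For $z\in[0,r]$ put $z'=\tilde Bz$. Then $z^N\le z\le z'=\iota(z^N)$, so $E(z)\ge E(z')\geq b$. Also $\Lambda(z)\le\lambda\le\Lambda(z')$. It follows that

$$E(z)-\Lambda(z)E(z')\ge b\,(1-\Lambda(z))\ge\frac b{1+\lambda}\big(1-\Lambda(z)\Lambda(z')\big).$$

The comparison, applied to $\tilde B^2$, gives $U\ge b/(1+\lambda)$ on $[0,r]$. Substituting,

$$\frac{(1+\lambda)\,c}{r+s}\ge2r-s+b-\lambda(r^{-1}-r+2s)+(\Lambda(b)-\lambda)(s^{-1}-b).\tag{B.5}$$

For $N\ge4$ the last term is nonnegative. Moreover $b\ge s$, $s\le r^4$ and $\lambda\le4r^3/(1+r^2+r^4+r^6)$. So the right side of (B.5) is at least

$$\frac{2r\,[(1-r)^2+2r^3+r^4-3r^6]}{1+r^2+r^4+r^6}>0.$$

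For $N=2$ we have $b=r/(1-r+r^2)$, and the right side of (B.5) equals

$$\frac{1-r^2}{(1+r^2)(1+r^3)}\left[3r+2r^4+r^5-\frac{4b^2}{1+b^2}\right].$$

This is positive because $4b^2/(1+b^2)\le2b\le8r/3$. The proof of Theorem 4(a) is complete. ∎

## Appendix C: The limit $k\to1$

Here $K$ is large, and constants $C$ depend only on $N$ and $\alpha$. We work on $[0,K]$, where $g(w)=\mathrm{sc}^{-1}(\alpha\,\mathrm{sc}\,w)$. Let $\mathcal T$ be the tent map of this interval with $N$ laps that fixes $0$.

The map $F=\mathcal T\circ g$ is conjugate to $\Phi_N^{(2)}$. If $\nu$ is its invariant probability density, then

$$\ln N-h=-\int_0^K\nu\ln g'\,dw,\qquad\nu(w)=\sum_{F(w')=w}\frac{\nu(w')}{|F'(w')|}.\tag{C.1}$$

**Estimates on $g$.** The map $g$ is the time-$\tau$ flow of $v=\mathrm{sn}\,\mathrm{cd}$, with $\tau=\ln\alpha$. We have $0\le v\le1$ and $v'(w)=\mathrm{cn}^2w-\mathrm{cn}^2(K-w)$. Since $\mathrm{dn}\ge\mathrm{cn}$, we also have $\mathrm{cn}\,w\le\mathrm{sech}\,w$ on $[0,K]$. With $d(w)=\min(w,K-w)$, it follows that

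$$|g(w)-w|\le|\tau|,\qquad|\ln g'|\le|\tau|,\qquad|\ln g'|+|(\ln g')'|\le Ce^{-d}.\tag{C.2}$$

The sign of $v'$ gives $|F'|\ge N\min(1,\alpha)$ on $[0,K/4]$, and $|F'|\ge N\min(1,1/\alpha)$ on $[3K/4,K]$.

There is $\theta>1$, independent of $K$, such that $|(F^n)'|\ge\theta^n/C$. For $1/N<\alpha<N$ this is immediate from (C.2).

For even $N$ and $\alpha\ge N$, we have $g'\ge3/4$ except within a bounded distance of $K$. An orbit entering that zone is next mapped within a bounded distance of $0$. It then needs at least $\log_NK-C$ steps to return. The bound follows in this case too.

**The density away from the ends.** Let $d=d(w)\ge1$. Follow an inverse orbit $w_j$ of $w$, and put $J_j=|dw_j/dw|$ and $j_0=\lfloor\log_Nd\rfloor$.

By (C.2), $d(w_j)\ge N^{-j}d-2|\tau|$. Hence $\sum_{j\le j_0}|\ln g'(w_j)|\le C$. This gives $J_j\le CN^{-j}$ for $j\le j_0$, and uniform expansion gives $J_j\le CN^{-j_0}\theta^{j_0-j}$ for $j>j_0$. Therefore

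$$|(\ln J_n)'|\le C\sum_{j\le n}e^{-d(w_j)}J_j\le C/d .$$

The density $\nu$ is a uniform limit of sums of the functions $J_n/K$, so $|(\ln\nu)'|\le C/d$. As $\int\nu=1$, the functions $y\mapsto K\nu(Ky)$ are bounded and equicontinuous on compact subsets of $(0,1)$.

**A global bound.** Let $M_0$ and $M_1$ be the suprema of $K\nu$ on the first and last quarters of $[0,K]$. Preimages of points in these quarters stay a distance proportional to $K$ from the ends, except for those next to the preimages $0$ and $K$. So (C.1) gives:

- for odd $N$: $M_0\le C+M_0/(N\min(1,\alpha))$ and $M_1\le C+M_1/(N\min(1,1/\alpha))$;
- for even $N$: $M_1\le C$ and $M_0\le C+CM_1+M_0/(N\min(1,\alpha))$.

By (3.1), $K\nu\le C$ everywhere.

By (C.1) and (C.2), every limit of $K\nu(Ky)$ is a bounded invariant probability density of the tent map. It is therefore equal to $1$. So $K\nu(Ky)\to1$ locally uniformly on $(0,1)$.

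**The density near the ends.** For fixed $w$, we have $g(w)\to\psi_\alpha(w)$ and $K-g(K-w)\to\psi_{1/\alpha}(w)$, together with derivatives. Write $F_*$ for the push-forward of densities on $(0,\infty)$. Iterate (C.1) along the contracting end branch. The remainder is geometrically small by the global bound.

For odd $N$, each step has $N-1$ preimages away from the ends, and we obtain

$$K\nu(w)\to\frac{N-1}N\sum_{n\ge0}(F_\alpha^n)_*1 .$$

The limit of $K\nu(K-w)$ is the same expression with $1/\alpha$ in place of $\alpha$.

For even $N$ we obtain $K\nu(K-w)\to1$ and

$$K\nu(w)\to\sum_{n\ge0}(F_\alpha^n)_*\Big[\frac{N-2}N+(F_{1/\alpha})_*1\Big].$$

Insert these limits in (C.1), using (C.2) for dominated convergence, and change variables in each term. The sums converge absolutely, because the end branches being iterated are uniformly expanding. The result is that $K(\ln N-h)$ tends to the expression (5.3) with each $I(G)$ replaced by $-\int_0^\infty\ln G\,dw$.

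**Identification of the constant.** The function $G_\alpha$ is the derivative of

$$\Gamma(w)=\lim_nN^{-n}F_\alpha^n(w)=w+\sum_{n\ge0}N^{-n}(\psi_\alpha-\mathrm{id})(F_\alpha^nw).$$

We have $\Gamma(0)=0$, and $\Gamma(w)-w\to N\tau/(N-1)$ as $w\to\infty$. Hence

$$\int_0^\infty(G_\alpha-1)\,dw=\frac{N\tau}{N-1},\qquad\int_0^\infty\big(\psi_{1/\alpha}'\cdot G_\alpha\circ F_{1/\alpha}-1\big)\,dw=-\frac{N-2}{N-1}\,\tau .$$

The terms $G-1$ therefore cancel in (5.3) for both parities, and the limit is $A$.

Finally, $G-1-\ln G\ge0$, with equality only at $G=1$. For $\alpha\ne1$, each function $G$ in (5.3) tends to $0$ or $\infty$ as $w\to0$. So $A>0$, which proves Theorem 4(b). ∎
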